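# Optimal smallness conditions in the $W^{1,p}$ theory of elliptic equations with partially BMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim proved $W^{1,p}$ solvability for divergence form equations whose coefficients are measurable in one direction and have mean oscillation at most $\gamma(p)$ in the others. We show that the optimal threshold is of order $1/p^*$, where $p^*=\max(p,p')$. If the direction may depend arbitrarily on the ball, the optimal threshold is instead exponentially small in $p^*$. More generally, if the rough directions have mean oscillation $\theta$, the critical exponent is comparable to $\max\{(\gamma+\theta)^{-1},\log(1/\gamma)\}$. The positive results hold for systems in Reifenberg flat domains, with Dirichlet or conormal boundary conditions. For scalar equations they also cover a class of coefficients that are rough in all $d$ directions.

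## 1. Introduction

### 1.1 Known results

Dong and Kim [DK1, Theorem 2.2] proved that for each $p\in(1,\infty)$ there is $\gamma(p)>0$ with the following property. If the leading coefficients of a divergence form operator $\mathcal L$ are measurable in $x^1$ and have mean oscillation at most $\gamma(p)$ in the other variables at small scales, then $\mathcal Lu-\lambda u=\operatorname{div}g+f$ is uniquely solvable in $W^{1,p}(\mathbb R^d)$ for large $\lambda$. The strongest later results that I know are of two kinds.

*Larger classes, without a rate for $\gamma(p)$.* Following Krylov [Kr], the rough direction may depend on the ball. These *variably partially BMO* coefficients were treated for systems in [DK2], in Reifenberg flat domains in [BW, DK3, DK4], and with weights in [DK5, KR]. Dong's hierarchical class [D] allows some entries to be rough in several variables, but all entries must have small oscillation in the last variable.

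*The optimal rate, for a smaller class.* Balci, Diening, Giova and Passarelli di Napoli [BDGP] showed that smallness of order $1/p$ is sufficient and sharp for symmetric, possibly degenerate, coefficients whose logarithm has small BMO seminorm in *all* variables. Balci, Byun, Diening and Lee [BBDL] extended this to the Dirichlet problem in domains with Lipschitz constant at most $c/p^*$. They point out that the usual level set method gives only an exponential dependence.

### 1.2 Setting

Fix $d\ge2$, $m\ge1$ and $\Lambda>1$. The constants $c,C>0$ depend only on $d,m,\Lambda$, and **never on $p$**.

Functions $u$ take values in $\mathbb R^m$, and gradients are written $\xi=(\xi_1,\dots,\xi_d)$ with $\xi_i\in\mathbb R^m$. A coefficient field $A=(a^{ij})$ acts by $(A\xi)_i=\sum_ja^{ij}\xi_j$, where each $a^{ij}$ is an $m\times m$ matrix. Ordinary $d\times d$ matrices act on the index $i$. All leading coefficients are measurable and satisfy
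$$A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|. \tag{1}$$
Symmetry is not assumed.

**Definition.** A pair $(\bar A,P)$ is a *laminate with rough directions $e_1,\dots,e_k$*, $1\le k\le d$, if in some orthonormal coordinates:

- $P$ is the orthogonal projection onto the span of $e_1,\dots,e_k$;
- $\bar A$ satisfies (1) on $\mathbb R^d$ and depends only on $x^1,\dots,x^k$;
- for $j\le k$, the $j$th row and $j$th column of $\bar A$ depend only on $x^j$;
- $\bar a^{ij}=0$ for distinct $i,j\le k$.

We allow $k\ge2$ only if $m=1$.

For $k=1$ this just means $\bar A=\bar A(x^1)$. For $k=d$ it means $\bar A=\operatorname{diag}(a_1(x^1),\dots,a_d(x^d))$.

Let $\Omega\subset\mathbb R^d$ be a domain, possibly $\mathbb R^d$. A ball is *admissible* if it lies in $\Omega$ or is centred on $\partial\Omega$. Put
$$\langle F\rangle_{s,B}=\Big(\frac1{|B|}\int_{B\cap\Omega}|F|^s\Big)^{1/s}.$$

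**Hypothesis $H(\gamma,\theta,R_0)$.** For each $x_0\in\overline\Omega$ there is a measurable field $P(x)$ of orthogonal projections on $\Omega\cap B_{R_0}(x_0)$ with the following property. Every admissible ball $B=B_r(z)\subset B_{R_0}(x_0)$ has a laminate $(A_B,P_B)$ such that
$$\langle A-A_B\rangle_{1,B}\le\gamma,\qquad \langle P-P_B\rangle_{1,B}\le\theta. \tag{2}$$
If $z\in\partial\Omega$, one of its rough directions $e$ also satisfies
$$B\cap\{(x-z)\cdot e>\gamma r\}\subset B\cap\Omega\subset\{(x-z)\cdot e>-\gamma r\}. \tag{3}$$

We use operator norms, so the second condition in (2) is void if $\theta\ge1$. The class of [DK1] corresponds to $k=1$, $\theta=0$. Variably partially BMO coefficients in Reifenberg flat domains correspond to $k=1$, $\theta=1$.

Let
$$\mathcal Lu=\operatorname{div}(A\nabla u+\mathbf au)+\mathbf b\nabla u+\mathbf cu,\qquad |\mathbf a|,|\mathbf b|\le K,\quad|\mathbf c|\le K^2 .$$
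Set $\mathcal W_p=W_0^{1,p}(\Omega)$ for the Dirichlet problem and $\mathcal W_p=W^{1,p}(\Omega)$ for the conormal problem. A function $u\in\mathcal W_p$ solves $\mathcal Lu-\lambda u=\operatorname{div}g+f$ if
$$\int_\Omega(A\nabla u+\mathbf au-g)\cdot\nabla\phi+(\lambda u+f-\mathbf b\nabla u-\mathbf cu)\cdot\phi=0\qquad\text{for all }\phi\in\mathcal W_{p'}.$$

### 1.3 Results

**Theorem 1.** There are $c,C>0$ with the following property. Let $1<p<\infty$, $0<\gamma<1$, $\theta\ge0$, and assume $H(\gamma,\theta,R_0)$. Suppose that one of the following holds:

- **(I)** $\gamma+\theta\le c/p^*$, in which case put $N=Cp^*$;
- **(II)** $p^*\le c\log(1/\gamma)$, in which case put $N=C^{p^*}$.

Then, for either boundary condition, all $f,g\in L^p(\Omega)$ and all $\lambda\ge(R_0^{-1}+2KN)^2$, the equation $\mathcal Lu-\lambda u=\operatorname{div}g+f$ has a unique solution $u\in\mathcal W_p$, and
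$$\|\nabla u\|_p+\sqrt\lambda\,\|u\|_p\le N\big(\|g\|_p+\lambda^{-1/2}\|f\|_p\big). \tag{4}$$
If $\Omega$ is bounded, then $\operatorname{div}(A\nabla u)=\operatorname{div}g$ is also uniquely solvable in $\mathcal W_p$, modulo constants in the conormal case, and
$$\|\nabla u\|_p\le N(1+|\Omega|R_0^{-d})^{1/2}\|g\|_p.$$

Thus solvability holds when $p^*\le c\,\Pi(\gamma,\theta)$, where
$$\Pi(\gamma,\theta)=\max\Big\{\frac1{\gamma+\theta},\ \log\frac1\gamma\Big\}.$$
This range is optimal in both parameters.

**Theorem 2.** There is $C$ such that for all $0<\gamma<1$ and $0\le\theta\le1$ some symmetric $A$ on $\mathbb R^d$ satisfies (1) and $H(\gamma,\theta,R_0)$ for every $R_0$, while
$$\operatorname{div}A\nabla-\lambda:W^{1,p}(\mathbb R^d)\to W^{-1,p}(\mathbb R^d)$$
is not bijective for any $\lambda>0$ and any $p$ with $p^*\ge C\,\Pi(\gamma,\theta)$.

The normals of a Reifenberg flat domain automatically have small mean oscillation, so case (I) applies to such domains.

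**Proposition 3.** Suppose that every ball of radius at most $R$ centred on $\partial\Omega$ satisfies (3) for some unit vector $e$. Suppose also that every admissible ball $B$ of radius at most $R$ satisfies $\langle A-A_B\rangle_{1,B}\le\gamma$ for some $A_B=A_B(x^1)$ obeying (1), and that $A_B$ is constant if the centre of $B$ is within distance $R$ of $\partial\Omega$. Then $H(\gamma,C\gamma,R/100)$ holds.

### 1.4 What is new

1. In the whole space and half space theorems of [DK1] one can take $\gamma=c/p^*$ and $N=Cp^*$. The first order is optimal by Theorem 2. The second is optimal already for $\Delta$: by scaling, $N$ dominates the $L^p$ norm of $\nabla\Delta^{-1}\operatorname{div}$, which is classically at least $cp^*$.
2. For uniformly elliptic linear operators, the linear law of [BDGP, BBDL] extends to partially BMO coefficients, nonsymmetric systems, Reifenberg flat domains and the conormal problem.
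3. For variably partially BMO coefficients the linear law is false, and the true threshold is exponential. Hence case (I) cannot follow from any sharpening of the theorems for that class.
4. For $k\ge2$ the class itself is larger. For example, $\operatorname{diag}(a(x^1),\dots,a(x^d))$ with $a=1+1_{(0,\infty)}$ satisfies $H(\gamma,0,R_0)$ for all $\gamma,R_0>0$. It is dilation invariant and not translation invariant in any direction. So on all balls centred at $0$ it stays a fixed distance from the fields that are constant in some direction.

Degenerate coefficients and weighted norms are not treated here.

The proof uses several known ideas. Replacing the normal derivative by the normal flux goes back to [CKV, LN, DK2]. Weak type $(1,1)$ bounds were combined with $L^s$ oscillations, $s<1$, in [DSK, DX]. The linear growth of the Fefferman–Stein constant was exploited in [BDGP]. Cutoff and reflection at Reifenberg boundaries appear in [DK3, DK4].

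The main difficulty is that partial oscillations satisfy no John–Nirenberg inequality, so an energy comparison yields only $\gamma^{1/2}$. We therefore estimate every error, including the boundary error, in $L^1$.

## 2. Notation and standard facts

Write $\|F\|_{1/2;E}=(\int_E|F|^{1/2})^2$ and
$$\operatorname{osc}(F,B)=\min_\xi\langle F-\xi\rangle_{1/2,B}.$$
Both quantities satisfy the triangle inequality with a factor $2$. Moreover,
$$\|F\|_{1/2;E}\le|E|\,\|F\|_{L^1(E)},\qquad \operatorname{osc}(F,B')\le(|B|/|B'|)^2\operatorname{osc}(F,B)\quad(B'\subset B). \tag{5}$$
We put $B_r=B_r(0)$ and $\Omega_r=\Omega\cap B_r$.

Under (I) or (II), $\gamma$ is as small as we wish if $c$ is small. Then (3) gives $\kappa=\kappa(d)>0$ with
$$|\Omega\cap B_r(x)|\ge\kappa|B_r|\qquad(x\in\overline\Omega,\ r\le R_0). \tag{6}$$

We use the following standard facts.

**(F1) Iteration** [G, Ch. V]. If $\varphi\ge0$ is bounded on $[s_0,t_0]$ and $\varphi(s)\le\frac12\varphi(t)+X+Y(t-s)^{-b}$ whenever $s<t$, then $\varphi(s_0)\le C_b\big(X+Y(t_0-s_0)^{-b}\big)$.

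**(F2) Gehring's lemma** [G, Ch. V]. Let $1<s<p$, $F\in L^s_{\rm loc}$ and $G\in L^p_{\rm loc}$ on an open set. Suppose that, whenever $5B$ is compactly contained in that set, the $L^s$ mean of $F$ on $B$ is at most a fixed multiple of the sum of the $L^1$ mean of $F$ and the $L^s$ mean of $G$ on $5B$. Then $F\in L^{s+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$.

**(F3) De Giorgi–Stampacchia estimates** [St]. Let $w\in W^{1,2}$ solve a scalar uniformly elliptic equation $\operatorname{div}(a\nabla w)=\operatorname{div}G$, with $G\in L^q$, $q\ge2$. If $q\le d$, then $\|w\|_2+\|G\|_q$ controls the interior $L^{\tilde q}$ norm of $w$ for $1/\tilde q>1/q-1/d$. If $q>d$, it controls an interior Hölder norm. The constants do not depend on any regularity of $a$.

**(F4) Density.** For small $\gamma$, a domain satisfying (3) is a Jones domain [LMS], hence a Sobolev extension domain [J]. So restrictions of $C_c^\infty(\mathbb R^d)$ functions are dense in $W^{1,p}(\Omega)$.

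We also have $W_0^{1,2}(\Omega)\cap W^{1,p}(\Omega)\subset W_0^{1,p}(\Omega)$. Indeed, by (3) the zero extension of such a function $u$ vanishes on a fixed fraction of each small boundary ball. By Poincaré's inequality, the $L^p$ norm of $u$ on the $r$-neighbourhood of $\partial\Omega$ is $o(r)$. Therefore the usual cutoffs of $u$ converge in $W^{1,p}$.

## 3. Laminates

For $A$ satisfying (1) and an orthogonal projection $P$, put
$$T(A,P)=PA+(I-P).$$
Write $T=T(A,P)$. Then $(I-P)\xi=(I-P)T\xi$, and
$$\Lambda^{-1}|P\xi|^2\le AP\xi\cdot P\xi=T\xi\cdot P\xi-A(I-P)\xi\cdot P\xi.$$
Hence there is $a_0=a_0(\Lambda)\ge1$ with
$$a_0^{-1}|\xi|\le|T\xi|\le a_0|\xi|. \tag{7}$$
Also $|T(A,P)-T(A',P')|\le C(|A-A'|+|P-P'|)$.

**Lemma 4.** There is $\alpha=\alpha(d,m,\Lambda)\in(0,1)$ with the following property. Let $(\bar A,P)$ be a laminate, let $v\in W^{1,2}(B_r)$ solve $\operatorname{div}(\bar A\nabla v)=0$, and put $V=T(\bar A,P)\nabla v$. Then for every constant $\xi$,
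$$\sup_{B_{r/2}}|V-\xi|+r^\alpha[V]_{C^\alpha(B_{r/2})}\le Cr^{-2d}\|V-\xi\|_{1/2;B_r}.$$

*Proof.* Take $r=1$ and write $T=T(\bar A,P)$.

*Reduction to $\xi=0$.* The $j$th component of $T^{-1}\xi$ is $\xi_j$ for $j>k$. For $j\le k$ it is $(\bar a^{jj})^{-1}(\xi_j-\sum_{l>k}\bar a^{jl}\xi_l)$, a function of $x^j$ alone. So $T^{-1}\xi=\nabla\ell$ for a Lipschitz function $\ell$. The first $k$ components of $\bar A\nabla\ell$ are constant, and the others do not depend on $x^{k+1},\dots,x^d$. Thus $\ell$ is a solution, and we may replace $v$ by $v-\ell$.

*Reduction to smooth coefficients.* Mollification preserves (1) and the laminate structure. The solutions $v_\varepsilon$ of the mollified equations with the boundary values of $v$ satisfy
$$\|\nabla(v_\varepsilon-v)\|_2\le C\|(\bar A_\varepsilon-\bar A)\nabla v\|_2\to0.$$
So we may assume that $\bar A$ is smooth and that $v$ is smooth in $B_1$.

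*Equations for $V$.* Let $D'$ denote the derivatives in $x^{k+1},\dots,x^d$. Write $O$ for any expression bounded by $C|\nabla D'v|$, so that $O=0$ if $k=d$. We have $D'V=O$, and $\nabla V_j=O$ for $j>k$. The equation reads
$$\sum_{j\le k}D_jV_j=O. \tag{8}$$
If $k=1$, it follows that $\nabla V=O$.

If $k\ge2$, then $m=1$. For distinct $i,j\le k$ we have $D_iV_j=\bar a^{jj}D_{ij}v+O$. Hence $D_iV_j=(\bar a^{jj}/\bar a^{ii})D_jV_i+O$ for all $i,j\le k$. Applying $D_i$ to (8) gives the uniformly elliptic scalar equation
$$\sum_{j\le k}D_j\Big(\frac{\bar a^{jj}}{\bar a^{ii}}D_jV_i\Big)+\sum_{j>k}D_j^2V_i=\operatorname{div}O\qquad(i\le k). \tag{9}$$

*Bootstrap.* Call $q\geq2$ good if $\|\nabla v\|_{L^q(B_s)}\le C_{s,q}\|\nabla v\|_{L^2(B_1)}$ for all $s<1$, uniformly over smooth laminates and their solutions. The exponent $2$ is good.

Suppose that $q$ is good. Since $D'v$ is again a solution, Caccioppoli's inequality and scaling give
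$$\|\nabla D'v\|_{L^q(B_s)}\le C_{s,q}\|\nabla v\|_{L^2(B_1)}.$$
Apply the Sobolev embedding to the components of $V$ whose gradient is $O$, and (F3) to those satisfying (9). If $q\le d$, then by (7) every finite $\tilde q\ge2$ with $1/\tilde q>1/q-1/d$ is good. After finitely many steps some $q>d$ is good, and the same argument gives
$$\|V\|_{C^\alpha(B_s)}\le C_s\|V\|_{L^2(B_1)}. \tag{10}$$

*Lowering the exponent.* Apply (10) on small balls and use Young's inequality. For $s<t<1$,
$$\sup_{B_s}|V|\le C(t-s)^{-d/2}\|V\|_{L^2(B_t)}\le\tfrac12\sup_{B_t}|V|+C(t-s)^{-2d}\|V\|_{1/2;B_1}.$$
By (F1), $\sup_{B_{3/4}}|V|\le C\|V\|_{1/2;B_1}$. Applying (10) in $B_{3/4}$ finishes the proof. ∎

For $G\in L^2(\mathbb R^d)$, let $SG$ be the unique element $\nabla w$ of the $L^2$ closure of $\{\nabla\phi:\phi\in C_c^\infty\}$ with $\operatorname{div}(\bar A\nabla w)=\operatorname{div}G$. By Lax–Milgram, $S$ is bounded on $L^2$. Its adjoint $S^*$ is the corresponding operator for $\bar A^*$, and $(\bar A^*,P)$ is also a laminate.

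**Lemma 5.** If $G\in L^1\cap L^2$ and $|E|<\infty$, then $\|SG\|_{1/2;E}\le C|E|\,\|G\|_1$.

*Proof.* Let $T_*=T(\bar A^*,P)$ and $\mathcal S=S\circ(T_*)^*$. By (7) and Kolmogorov's inequality, it suffices to show that $\mathcal S$ is of weak type $(1,1)$.

Let $b\in L^2$ have mean zero and support in $B_r(y)$. Let $j\ge1$, and let $h$ be supported in $B_{2^{j+1}r}(y)\setminus B_{2^jr}(y)$ with $|h|\le1$. Lemma 4 applies to $V=T_*S^*h$ in $B_{2^jr}(y)$. Therefore
$$\Big|\int\mathcal Sb\cdot h\Big|=\Big|\int b\cdot(V-V(y))\Big|\le C2^{-j\alpha}(2^jr)^{-d/2}\|h\|_2\|b\|_1\le C2^{-j\alpha}\|b\|_1 .$$
Taking the supremum over $h$ and summing over $j$ gives $\int_{|x-y|>2r}|\mathcal Sb|\le C\|b\|_1$. The weak type bound now follows from the $L^2$ bound and the Calderón–Zygmund decomposition. ∎

## 4. Oscillation estimates with $L^1$ errors

Let $g\in L^2(\Omega\cap B)$. We call $u\in W^{1,2}(\Omega\cap B)$ a *local solution* in $B$ if
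$$\int_{\Omega\cap B}(A\nabla u-g)\cdot\nabla\phi=0$$
for all Lipschitz $\phi$ with compact support in $B$ (conormal case), or in $\Omega\cap B$ (Dirichlet case). In the Dirichlet case we also require that the zero extension of $u$ lies in $W^{1,2}(B)$, and we identify $u$ with this extension.

For $B$ as in (2), let $\Sigma_B=B\cap\{|(x-z)\cdot e|\le3\gamma r\}$ if $z\in\partial\Omega$, and $\Sigma_B=\emptyset$ otherwise. Put
$$U_B=T(A_B,P_B)\nabla u,\qquad \mathcal E(B)=\big\langle\,|g|+(|A-A_B|+1_{\Sigma_B}+\gamma)|\nabla u|\,\big\rangle_{1,B}.$$

**Lemma 6.** Let $\gamma\le1/100$, and let $u$ be a local solution in such a ball $B=B_r(z)$. Then for $0<\rho\le1$,
$$\operatorname{osc}(U_B,B_{\rho r}(z))\le C\rho^\alpha\operatorname{osc}(U_B,B)+C\rho^{-2d}\mathcal E(B).$$

*Proof.* Take $B=B_1$ and write $\mathcal E=\mathcal E(B)$. By (5) we may assume $\rho\le1/8$.

If $B\subset\Omega$, let $\nabla w=S\big(1_B(g+(A_B-A)\nabla u)\big)$, with $S$ associated to $A_B$. Lemma 4 applies to $V=T(A_B,P_B)\nabla(u-w)$, and Lemma 5 gives $\|U_B-V\|_{1/2;B}\le C\mathcal E$. This proves the claim.

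Now let $0\in\partial\Omega$ and $e=e_1$. Put $\varsigma=-1$ in the Dirichlet case and $\varsigma=1$ in the conormal case, and set
$$H=\{x^1>\varsigma\gamma\},\quad y=\varsigma\gamma e_1,\quad B'=B_{1/2}(y),\quad J=\varsigma\operatorname{diag}(-1,1,\dots,1).$$
Let $\bar x$ be the reflection of $x$ in $\partial H$, and let $\sigma=(A\nabla u-g)1_{\Omega\cap B'}$.

*Step 1: the boundary error.* We find $G_0\in L^2(B'\cap H)$ with $\|G_0\|_1\le C\|\sigma\|_{L^1(\Sigma_B)}$ and
$$\int_{B'\cap H}(\sigma-G_0)\cdot\nabla\phi=0\quad\text{for all }\phi\in C_c^\infty(B')\text{ with }\phi(\bar x)=\varsigma\phi(x). \tag{11}$$

In the conormal case $\int_{B'}\sigma\cdot\nabla\phi=0$, so $G_0(x)=-J\sigma(\bar x)$ works. Its $L^1$ bound holds because $(\Omega\cap B')\setminus H\subset\Sigma_B$.

In the Dirichlet case, let $\chi(x^1)$ be $0$ for $x^1\le2\gamma$, $1$ for $x^1\ge3\gamma$, and affine in between. Then $\chi\phi$ is a test function, so
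$$\int_H\sigma\cdot\nabla\phi=\int_H(1-\chi)\sigma\cdot\nabla\phi-\int_H\chi'\sigma_1\cdot\phi .$$
Insert $\phi(x)=\int_{-\gamma}^{x^1}D_1\phi(t,x')\,dt$ and use Fubini's theorem. This gives (11) with
$$G_0=(1-\chi)\sigma-\Big(\int_{x^1}^\infty\chi'(t)\sigma_1(t,x')\,dt,\ 0,\dots,0\Big).$$
In $H$ this field is supported in $\{-\gamma<x^1\le3\gamma\}$. Since $|\chi'|\le1/\gamma$, it has the required $L^1$ bound.

*Step 2: reflection.* On $B'\cap H$ put $G=G_0+(g+(A_B-A)\nabla u)1_\Omega$. Then $\|G\|_1\le C\mathcal E$ and $\sigma-G_0=A_B\nabla u-G$. Extend $u$, $G$ and $A_B$ from the side $H$ by
$$\tilde u(\bar x)=\varsigma u(x),\qquad\tilde G(\bar x)=JG(x),\qquad\tilde A(\bar x)=JA_B(x)J.$$
Then $\tilde u\in W^{1,2}(B')$, because in the Dirichlet case $u$ vanishes outside $H$. The pair $(\tilde A,P_B)$ is a laminate. Splitting test functions into even and odd parts and using (11), we get $\operatorname{div}(\tilde A\nabla\tilde u)=\operatorname{div}\tilde G$ in $B'$.

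Let $\nabla w=S(\tilde G1_{B'})$, with $S$ associated to $\tilde A$, and put
$$\tilde U=T(\tilde A,P_B)\nabla\tilde u,\qquad V=T(\tilde A,P_B)\nabla(\tilde u-w).$$
Lemma 4 applies to $V$ in $B'$, and Lemma 5 gives $\|\tilde U-V\|_{1/2;B'}\le C\mathcal E$. By uniqueness, $\nabla w(\bar x)=J\nabla w(x)$. Since $J$ commutes with $P_B$, we also have $V(\bar x)=JV(x)$.

Let $\xi$ attain $\operatorname{osc}(U_B,B)$. Each of $|\xi|$, $\|\tilde U\|_{L^1(B')}$ and $\|U_B\|_{L^1(\Omega\cap B)}$ is at most $C\langle\nabla u\rangle_{1,B}$. We have $\tilde U=U_B$ on $B'\cap\{x^1>\gamma\}$. Both $B'\cap H$ and $B'\cap\Omega$ differ from this set by measure at most $C\gamma$. By (5), these differences contribute at most $C\gamma\langle\nabla u\rangle_{1,B}\le C\mathcal E$. Consequently
$$\Phi:=\|V-\xi\|_{1/2;B'\cap H}\le C\big(\operatorname{osc}(U_B,B)+\mathcal E\big),\qquad\|U_B-V\|_{1/2;B'\cap\Omega}\le C\mathcal E. \tag{12}$$

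*Step 3: the half ball controls the whole ball.* Let $[V]$ be the $C^\alpha$ seminorm on $B_{1/4}(y)$. Lemma 4 and the symmetry of $V$ give
$$[V]\le C(\Phi+|\xi-J\xi|).$$
For $0<s\le1/4$, some $x\in B_s(y)\cap H$ has $|V(x)-\xi|\le Cs^{-2d}\Phi$. Since $V(y)=JV(y)$,
$$|\xi-J\xi|\le2|\xi-V(y)|\le Cs^{-2d}\Phi+2s^\alpha[V].$$
A small fixed $s$ yields $[V]\le C\Phi$. As $B_\rho\subset B_{1/4}(y)$, the lemma follows from (12). ∎

**Corollary 7.** Put $\beta=4+2d/\alpha$. Assume $H(\gamma,\theta,1)$ with $\gamma\le1/100$ and $0\in\overline\Omega$, and let $u$ be a local solution in $B_1$. Let $0<\rho\le1/2$, $x\in\Omega$ and $B_{\rho^{-\beta}r}(x)\subset B_1$. Then there is an admissible ball $B$ of radius $r'$, with $B_r(x)\subset B\subset B_{2r'}(x)$ and $2r'\le\rho^{-\beta}r$, such that
$$\operatorname{osc}(U_B,B_r(x))\le C\rho^\alpha\operatorname{osc}(U_B,B)+C\rho^{-2d\beta}\mathcal E(B).$$

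*Proof.* If $B_{r/\rho}(x)\subset\Omega$, apply Lemma 6 to this ball. Otherwise $B_r(x)\subset B_{2r/\rho}(z)$ for some $z\in\partial\Omega$. Put $\rho_1=\rho^{1+2d/\alpha}$ and $B=B_{2r/(\rho\rho_1)}(z)$. By (5) and Lemma 6, the left side is at most
$$C\rho^{-2d}\big(\rho_1^\alpha\operatorname{osc}(U_B,B)+\rho_1^{-2d}\mathcal E(B)\big).\qquad∎$$

## 5. A quantitative sharp function inequality

For $a=1$, the next lemma is a local Fefferman–Stein inequality in the spirit of Strömberg [S]. For $a>1$, it is a quantitative relative of Krylov's inequality [Kr, Theorem 2.7].

**Lemma 8.** Assume (6) with $R_0=1$. Let $p\ge2$, $a\ge1$, $s,h>0$ and $s+2h\le1$. Let $f\in L^1(\Omega_1)$ and $F\in L^p(\Omega_{s+h})$ be nonnegative. Suppose that for a.e. $x\in\Omega_{s+h}$ and every $r\le h$ there is $\mu\ge0$ with
$$\big\langle\operatorname{dist}(f,[\mu,a\mu])\big\rangle_{1/2,B_r(x)}\le F(x). \tag{13}$$
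Then
$$\|f\|_{L^p(\Omega_s)}\le Cp\,a^{3p}\big(\|F\|_p+h^{-d}\|f\|_1\big).$$

*Proof.* Put
$$\eta=\tfrac12a^{-p},\qquad s_j=s+2^{-j/d}h,\qquad h_j=s_j-s_{j+1},\qquad v_j=\tfrac\kappa2|B_{h_0}|\,\eta^j.$$
Then $v_j\le\frac\kappa2|B_{h_j}|$. Let $F^*$ be the decreasing rearrangement of $F$, and put $b_j=F^*(v_{j+1}/2)$. With $\Theta=C_0\eta^{-2}$ and $C_0=C_0(d)$ large, define
$$L_0=\|f\|_1/v_0,\qquad L_{j+1}=a(L_j+\Theta b_j),\qquad E_j=\{x\in\Omega_{s_j}:f(x)>L_j\}.$$

We claim that $|E_j|\le v_j$. For $j=0$ this is Chebyshev's inequality. Assume it for $j$. Let $X$ be the set of $x\in E_{j+1}$ that are density points of $E_j$, satisfy (13), and have $F(x)\le b_j$. Since $E_{j+1}\subset E_j$, we have $|E_{j+1}\setminus X|\le v_{j+1}/2$.

Let $x\in X$. The density of $E_j$ in $B_{h_j}(x)$ is at most $\kappa/2$, and it tends to $1$ in small balls. So there is $r\le h_j$ with
$$|E_j\cap B_r(x)|\le\tfrac\kappa2|B_r|,\qquad|E_j\cap B_{r/5}(x)|>\tfrac\kappa2|B_{r/5}|.$$
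Since $B_r(x)\subset B_{s_j}$, (6) shows that $f\le L_j$ on a subset of $\Omega\cap B_r(x)$ of measure at least $\frac\kappa2|B_r|$. Then (13) forces $\mu\le L_j+4\kappa^{-2}b_j$. Hence $f-a\mu>\Theta b_j/2$ on $E_{j+1}$, and (13) gives
$$|E_{j+1}\cap B_r(x)|\le(2/\Theta)^{1/2}|B_r|.$$
This also holds if $b_j=0$, when the left side vanishes.

By Vitali's lemma, choose disjoint balls $B_{r/5}(x)$ whose fivefold dilates cover $X$. For large $C_0$ we obtain
$$|X|\le(2/\Theta)^{1/2}\,5^d\,\frac2\kappa\,|E_j|\le v_{j+1}/2.$$
This proves the claim.

Put $y_j=v_j^{1/p}L_j$. Then
$$y_{j+1}=2^{-1/p}\big(y_j+\Theta v_j^{1/p}b_j\big).$$
Integrating $(F^*)^p$ over the disjoint intervals $(v_{j+2}/2,v_{j+1}/2)$ gives $\sum_jv_jb_j^p\le4\eta^{-1}\|F\|_p^p$. Since $(1-2^{-1/p})^{-1}\le2p$, Young's convolution inequality yields
$$\|y\|_{\ell^p}\le Cp\big(L_0+a\Theta\|F\|_p\big).$$
Finally, the claim implies
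$$\int_{\Omega_s}f^p\le|B_1|L_0^p+\sum_jv_jL_{j+1}^p\le|B_1|L_0^p+\eta^{-1}\|y\|_{\ell^p}^p.$$
The lemma follows, since $L_0\le Ch^{-d}\|f\|_1$ and $a^2\Theta\le Ca^{3p}$. ∎

## 6. The local estimate

**Proposition 9.** Let $p\ge2$. Assume $H(\gamma,\theta,R_0)$ and (I) or (II), with $c$ small and $C$ large. Let $x_0\in\overline\Omega$ and $R\le R_0$. If $u$ is a local solution in $B_R(x_0)$ with $g\in L^p$, then
$$\langle\nabla u\rangle_{p,B_{R/2}(x_0)}\le N\big(\langle g\rangle_{p,B_R(x_0)}+\langle\nabla u\rangle_{1,B_R(x_0)}\big). \tag{14}$$

*Proof.* Rescale so that $B_R(x_0)=B_1$. Assume first that $\nabla u\in L^p(\Omega_{3/4})$. Put $\varphi(s)=\|\nabla u\|_{L^p(\Omega_s)}$ and fix $\frac12\le s<t\le\frac34$.

Let $M$ be the uncentred maximal operator, and set
$$q=2p/3,\qquad\mathcal M=\big(M(|\nabla u|^q1_{\Omega_t})\big)^{1/q},\qquad\mathcal G=M(|g|1_{\Omega_1}).$$
Since $p/q=3/2$ and $p\ge2$, we have $\|\mathcal M\|_p\le C\varphi(t)$ and $\|\mathcal G\|_p\le C\|g\|_p$. All coefficients are bounded, so (2) and Hölder's inequality give, for admissible $B$ with $x\in B\subset B_t$,
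$$\mathcal E(B)\le C\gamma^{1-1/q}\mathcal M(x)+\mathcal G(x). \tag{15}$$

*Case (I).* Put $\varepsilon=\gamma+\theta$ and $U=T(A,P)\nabla u$, where $P(x)$ is the field in the hypothesis. As in (15),
$$\langle U-U_B\rangle_{1,B}\le C\varepsilon^{1-1/q}\mathcal M(x). \tag{16}$$
Let $h=(t-s)/2$. For $x\in\Omega_{s+h}$ put
$$\omega(x)=\sup_{r\le h}\operatorname{osc}(U,B_r(x)).$$
This is at most $C\mathcal M(x)$, hence finite a.e. For $r\le\rho^\beta h$, Corollary 7 together with (5), (15) and (16) gives
$$\operatorname{osc}(U,B_r(x))\le C\rho^\alpha\omega(x)+C_\rho\big(\varepsilon^{1-1/q}\mathcal M(x)+\mathcal G(x)\big).$$
For $\rho^\beta h<r\le h$, the left side is at most $C_\rho h^{-d}\|\nabla u\|_1$. Fix $\rho$ with $C\rho^\alpha\le1/2$. Then, almost everywhere,
$$\omega\le F:=C\big(\varepsilon^{1-1/q}\mathcal M+\mathcal G+h^{-d}\|\nabla u\|_1\big).$$
Lemma 8 with $f=|U|$ and $a=1$, together with (7), gives
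$$\varphi(s)\le Cp\big(\varepsilon^{1-1/q}\varphi(t)+\|g\|_p+h^{-d}\|\nabla u\|_1\big).$$
If $\varepsilon\le c/p$ with $c\le1$, then
$$p\,\varepsilon^{1-1/q}\le c^{1/4}p^{3/(2p)}\le2c^{1/4}.$$
So for small $c$,
$$\varphi(s)\le\tfrac12\varphi(t)+N\big(\|g\|_p+(t-s)^{-d}\|\nabla u\|_1\big) \tag{17}$$
with $N=Cp$.

*Case (II).* Let $h=\rho^\beta(t-s)/2$, $f=|\nabla u|$ and $a=a_0^2$. For any constant $\xi$ and $\mu=|\xi|/a_0$, (7) gives
$$\operatorname{dist}(f,[\mu,a\mu])\le a_0|U_B-\xi|.$$
By Corollary 7 and (15), condition (13) holds with
$$F=C\big(\rho^\alpha+\rho^{-2d\beta}\gamma^{1/4}\big)\mathcal M+C\rho^{-2d\beta}\mathcal G.$$
Take $\rho=e^{-C_1p}$ with $C_1$ large. Then take $c$ so small that $\gamma\le e^{-p/c}$ implies
$$Cp\,a^{3p}\big(\rho^\alpha+\rho^{-2d\beta}\gamma^{1/4}\big)\le\tfrac12.$$
Lemma 8 now gives (17) with $N=C^p$.

In both cases (F1) yields (14).

*Removing the integrability assumption.* Let $I$ be the set of $\tilde p\in[2,p]$ with $1_\Omega\nabla u\in L^{\tilde p}_{\rm loc}(B_1)$. It is an interval containing $2$. Condition (I) or (II) for $p$ implies the same condition for $\tilde p$. So for $\tilde p\in I$, estimate (14) holds with exponent $\tilde p$ and constant $N$ on all balls centred in $\overline\Omega$ and compactly contained in $B_1$. By Fatou's lemma, $I$ is closed.

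If a ball $B$ of radius $r$ contains a point $x\in\Omega$, then $B\subset B_{2r}(x)\subset B_{4r}(x)\subset5B$. Hence (F2) applies to $1_\Omega\nabla u$ and $1_\Omega g$, and $I$ is relatively open. Therefore $p\in I$. ∎

## 7. Proof of Theorem 1

Fixed factors $C$ are absorbed into $N$ at the end. In Steps 1 and 2 we take $K=0$.

*Step 1: $p\ge2$.* Let $f,g\in L^2\cap L^p$, and let $u\in\mathcal W_2$ be the Lax–Milgram solution. Put
$$R=\lambda^{-1/2}\le R_0,\qquad W=|\nabla u|+\sqrt\lambda|u|,\qquad G=|g|+\lambda^{-1/2}|f|.$$

We add a variable, following Agmon's idea as used in [DK1]. The coefficients $A\oplus I$ on $\Omega\times\mathbb R$ satisfy $H(C\gamma,C\theta,R_0)$, with the field $P\oplus0$ and the laminates $(A_B\oplus I,P_B\oplus0)$. Indeed, an admissible ball projects onto an admissible ball of the same radius. Integration by parts in $y$ shows that
$$\hat u(x,y)=u(x)\cos(\sqrt\lambda y)$$
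is a local solution for $A\oplus I$, with the same type of boundary condition and with datum
$$\hat g=\big(g\cos(\sqrt\lambda y),\ \lambda^{-1/2}f\sin(\sqrt\lambda y)\big).$$

After decreasing $c$, apply Proposition 9 in dimension $d+1$ on the ball of radius $R$ centred at $(x,\pi R/4)$. Both trigonometric factors are bounded below when $|y-\pi R/4|<R/4$. Therefore, for $x\in\Omega$,
$$\langle W\rangle_{p,B_{R/4}(x)}\le CN\big(\langle G\rangle_{p,B_R(x)}+\langle W\rangle_{2,B_R(x)}\big). \tag{18}$$

Testing the equation with $u(z)e^{-c_0|z-x|/R}$, where $c_0=c_0(\Lambda)$ is small, gives
$$\int_\Omega W^2e^{-c_0|z-x|/R}\,dz\le C\int_\Omega G^2e^{-c_0|z-x|/R}\,dz. \tag{19}$$
Thus $\langle W\rangle_{2,B_R(x)}^2$ is bounded by the convolution of $1_\Omega G^2$ with a kernel of $L^1$ norm at most $C$. Take $L^p(\Omega)$ norms in (18). Use Fubini's theorem and (6) on the left, and Young's inequality on the right. This gives $\|W\|_p\le CN\|G\|_p$.

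*Step 2: duality, existence and uniqueness.* The $L^2$ adjoint of the map
$$(g,-\lambda^{-1/2}f)\mapsto(\nabla u,\sqrt\lambda u)$$
is the corresponding map for $A^*$, which satisfies the same hypothesis. So the bound of Step 1 also holds for $p<2$ and data in $L^2\cap L^p$.

By (F4), these solutions belong to $\mathcal W_p$ and may be tested against $\mathcal W_{p'}$. Approximation gives existence and (4) for all $L^p$ data. For uniqueness, pair a solution of the homogeneous problem with the $\mathcal W_{p'}$ solutions of the adjoint problem.

*Step 3: lower order terms.* Let $N_0\ge1$ be the constant just obtained. Move the lower order terms to the data. If $\sqrt\lambda\ge4KN_0$, they contribute to the right side of (4) at most
$$2KN_0\lambda^{-1/2}\big(\|\nabla u\|_p+\sqrt\lambda\|u\|_p\big)\le\tfrac12\big(\|\nabla u\|_p+\sqrt\lambda\|u\|_p\big).$$
The contraction principle gives unique solvability and (4) with $N=2N_0$.

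*Step 4: bounded $\Omega$ and $\lambda=0$.* The Sobolev and Poincaré inequalities hold by (F4). For $p\ge2$ the energy solution satisfies
$$\langle\nabla u\rangle_{1,B_{R_0}(x)}\le CR_0^{-d/2}\|g\|_2\le CR_0^{-d/2}|\Omega|^{1/2-1/p}\|g\|_p.$$
Insert this in (14) with $R=R_0$ and take $L^p(\Omega)$ norms. This gives the stated bound. The case $p<2$ and unique solvability follow as in Step 2. ∎

## 8. Proof of Theorem 2

It suffices to construct a symmetric $A$ for $d=2$, $m=1$, and a locally bounded solution $u\in W^{1,2}_{\rm loc}$ of $\operatorname{div}(A\nabla u)=0$, both smooth away from $0$, such that $\nabla u\notin L^p$ near $0$ for $p\ge C\,\Pi(\gamma,\theta)$.

To see this, use $A\oplus I_{d-2}$ on each component. This changes $\gamma$ and $\theta$ by at most a dimensional factor, which we absorb by starting from smaller parameters. Let
$$w=\chi_1(x^1,x^2)\,\chi_2(x^3,\dots,x^d)\,u(x^1,x^2),$$
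with cutoffs equal to $1$ near $0$. Then $f=\operatorname{div}(A\nabla w)-\lambda w$ is bounded with compact support. Suppose $\tilde w\in W^{1,p}$, $p>2$, solved the same equation. The weighted energy estimate (19) applies to $w-\tilde w\in W^{1,2}+W^{1,p}$ and gives $w=\tilde w$, a contradiction. So the operator is not surjective for $p\ge C\Pi$. By symmetry and duality, it is not bijective for the conjugate exponents either.

Below, $\delta=\delta(\Lambda)>0$ is a small fixed number.

### The case $\theta\le\gamma$

We use Meyers' example [M]:
$$A=I+\delta\gamma\,\frac{x\otimes x}{|x|^2},\qquad u=|x|^{\nu-1}x^1,\qquad\nu=(1+\delta\gamma)^{-1/2}.$$
The hypothesis holds with $A_B=I$ and a constant $P$. We have $\nabla u\notin L^p_{\rm loc}$ for $p\ge2/(1-\nu)$, and $2/(1-\nu)\le C/(\gamma+\theta)$.

### The case $\theta>\gamma$

We nest thin layers in alternating directions. Each pair of layers multiplies the gradient by $1+\delta$.

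*Construction.* Let $0<\epsilon<1/2$ and $L\ge1$. Put $s=\epsilon^2e^{-L}/8$, $\ell_n=s^n$ for $n\ge0$, and $\ell_{-1}=\infty$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$, and set
$$\Psi(x)=\big(x^1+\delta x^1\zeta(x^1/\epsilon)\zeta(x^2),\ x^2\big).$$
Then $|D\Psi-I|\le C\delta$ and $|D_2D\Psi|\le C$, uniformly in $\epsilon$. The map $\Psi$ is the identity outside $(-\epsilon,\epsilon)\times(-1,1)$. It equals $\operatorname{diag}(1+\delta,1)x$ for $|x|\le\epsilon/2$.

For even $n$ let $\Psi_n(x)=\ell_n\Psi(x/\ell_n)$. For odd $n$ use the same formula with the roles of the two coordinates exchanged. Put
$$M_{2j}=(1+\delta)^jI,\qquad M_{2j+1}=(1+\delta)^j\operatorname{diag}(1+\delta,1),$$
and define
$$Z=M_n\Psi_n\quad\text{on}\quad\mathcal R_n=\{2\ell_{n+1}\le|x|\le\epsilon\ell_{n-1}/2\}.$$
These annuli cover $\mathbb R^2\setminus\{0\}$, and only consecutive ones overlap. On $\mathcal R_n\cap\mathcal R_{n+1}$ both definitions equal $M_{n+1}x$. So $Z$ is smooth away from $0$.

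Let $\mathcal A(F)=(\det F)F^{-1}F^{-T}$, which is homogeneous of degree zero. Put
$$A=\mathcal A(DZ),\qquad u=Z^1.$$
On $\mathcal R_n$ we have $A=A_n:=\mathcal A(M_nD\Psi_n)$. The symmetric field $A_n$ is defined on all of $\mathbb R^2$, and $|A_n-I|\le C\delta$. So (1) holds for small $\delta$.

*The solution.* On $\{2\ell_{n+1}\le|x|<2\ell_n\}$ we have $|Z|\le C(1+\delta)^{n/2}\ell_n$, and both $|DZ|$ and $|\nabla u|$ are comparable to $(1+\delta)^{n/2}$. Since $(1+\delta)s^2<1$, the map $Z$ is locally bounded and belongs to $W^{1,2}_{\rm loc}(\mathbb R^2)$. The flux
$$A\nabla u=(D_2Z^2,-D_1Z^2)$$
is divergence free. Also, $\nabla u\notin L^p$ near $0$ as soon as $(1+\delta)^{p/2}s^2\ge1$. This holds when
$$p\ge C\big(\log(1/\epsilon)+L\big). \tag{20}$$

*The direction field.* Let $\vartheta(\varrho)$ be the continuous function that equals $n\pi/2$ on $[\epsilon\ell_n/2,4\ell_n]$, equals $0$ for $\varrho\ge4$, and is affine in $\log\varrho$ on the gaps. Each gap has logarithmic length at least $L$. Let $Q(\varrho)$ be the projection onto $(\cos\vartheta(\varrho),\sin\vartheta(\varrho))$, and put $P(x)=Q(|x|)$.

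For $B=B_r(y)$ put $\varrho=|y|+r$ and $P_B=Q(\varrho)$. The mean of $\log(\varrho/|x|)$ over $B$ is at most $C$. Indeed, if $|y|\ge2r$ the function is at most $\log3$, and otherwise $B\subset B_\varrho$ with $\varrho\le3r$. Hence
$$\langle P-P_B\rangle_{1,B}\le C/L.$$

*The laminates.* Choose $n$ with $\epsilon\ell_n/2<\varrho\le\epsilon\ell_{n-1}/2$. We treat even $n$; for odd $n$, exchange the coordinates.

We have $A=A_n$ on $B\setminus B_{2\ell_{n+1}}$. If $B$ meets $B_{2\ell_{n+1}}$, then $2r\ge\varrho-2\ell_{n+1}\ge\epsilon\ell_n/4$. In either case,
$$\langle A-A_n\rangle_{1,B}\le C\epsilon^2.$$

If $\varrho\le4\ell_n$, then $P_B$ projects onto $e_1$, and we take $A_B(x)=A_n(x^1,y^2)$. On $B$, the difference $A_n-A_B$ is bounded by $Cr/\ell_n$. It vanishes unless $|x^1|<\epsilon\ell_n$, and this strip occupies a fraction at most $C\epsilon\ell_n/r$ of $B$. So $\langle A_n-A_B\rangle_{1,B}\le C\epsilon$.

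If $\varrho>4\ell_n$, take the constant $A_B=\mathcal A(M_n)$, which is a laminate in every direction. It differs from $A_n$ only on a rectangle of area $4\epsilon\ell_n^2$ contained in $B_{2\ell_n}$. If $B$ meets this rectangle, then $r\ge\ell_n$. So again $\langle A_n-A_B\rangle_{1,B}\le C\epsilon$.

Thus $H(C\epsilon,C/L,R_0)$ holds for every $R_0$. Choose $\epsilon=\gamma/C$ and $L=C/\theta$. Since $1\le1/\theta\le2/(\gamma+\theta)$, the threshold in (20) is at most $C\,\Pi(\gamma,\theta)$. ∎

## 9. Proof of Proposition 3

Let $R_0=R/100$. If $B_{R_0}(x_0)\subset\Omega$, let $P$ be the constant projection onto $e_1$.

Otherwise, every admissible $B\subset B_{R_0}(x_0)$ has a constant $A_B$, which is a laminate in any direction. Write $e(z,r)$ for the vector in (3). It suffices to find a unit vector field $n$, and unit vectors $n_B$ with $n_B=e(z,r)$ for boundary balls $B=B_r(z)$, such that
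$$\langle n-n_B\rangle_{1,B}\le C\gamma.$$
We then take $P=n\otimes n$. We may assume that $\gamma$ is small, since otherwise this bound is trivial.

*Comparing normals.* Let $B_r(z)\subset B_{Lr}(z')$ be boundary balls with $Lr\le R$ and with normals $e,e'$. Then
$$|e-e'|\le8L\gamma. \tag{21}$$
Indeed, $(z-z')\cdot e'\le\gamma Lr$ because $z\notin\Omega$. If $|w|<1$ and $w\cdot e>\gamma$, then $z+rw\in\Omega$, so $w\cdot e'>-2L\gamma$. If (21) failed, the vector $w=(e-e')/(2|e-e'|)$ would contradict this.

*The field.* Let $\mathrm d(y)=\operatorname{dist}(y,\partial\Omega)$. For $y\in\Omega$ with $\mathrm d(y)<3R_0$, choose $z_y\in\partial\Omega$ and $r_y>0$ with
$$|z_y-y|\le2\mathrm d(y),\qquad\mathrm d(y)\le r_y\le2\mathrm d(y).$$
Selecting them from countable dense sets makes the choice measurable. Put $n(y)=e(z_y,r_y)$.

Let $z\in\partial\Omega$, $r\le3R_0$ and $y\in\Omega\cap B_r(z)$. Double the radius at $z_y$ until it is comparable to $r$, and then compare both balls with $B_{5r}(z)$. By (21),
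$$|n(y)-e(z,r)|\le C\gamma\big(1+\log(r/\mathrm d(y))\big). \tag{22}$$

By (3), for $\gamma\le\tau<1$ the part of $\partial\Omega$ in a boundary ball of radius $r$ is covered by $C\tau^{1-d}$ boundary balls of radius $\tau r$. Fix $\tau=\tau(d)$ with $C\tau\le1/2$ and iterate. This gives
$$|\{y\in B_r(z):\mathrm d(y)<\tau^jr\}|\le C2^{-j}r^d.$$
So the logarithm in (22) has bounded mean, which proves the required bound for boundary balls.

Finally, let $B=B_r(x)\subset\Omega$. If $\mathrm d(x)<2r$, then $B\subset B_{3r}(z)$ for some $z\in\partial\Omega$, and we take $n_B=e(z,3r)$. If $\mathrm d(x)\ge2r$, then for $y\in B$ all the balls $B_{r_y}(z_y)$ have radius at least $\mathrm d(x)/2$ and lie in $B_{9\mathrm d(x)}(z_x)$. By (21), $|n(y)-n(x)|\le C\gamma$, and we take $n_B=n(x)$. ∎
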